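\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}

\title[The braid-like Jones polynomial and its categorification]
{A short proof of the Audoux--Fiedler theorems on the braid-like
Jones polynomial and its categorification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audoux and Fiedler refined the Jones polynomial and Khovanov homology to
invariants of oriented diagrams up to braid-like isotopy. We give short
proofs of their two theorems. Band surgery reduces the maximality of the
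Seifert state to the case of closed braids, and two Temperley--Lieb
relations give the invariance of both the polynomial and the homology.
\end{abstract}

\maketitle

\section{Introduction}

Some Reidemeister moves of an oriented diagram can be drawn in a box in
which every strand runs upwards. Such a move is a relation between braid
words. We write $\beta_i$ for the positive crossing of the strands $i$ and
$i+1$ of the box.

\begin{defi}
The \emph{braid-like moves} are the moves
$\beta_i^{\pm1}\beta_i^{\mp1}\leftrightarrow 1$ of type $II$ and six moves
of type $III$, namely
\[
\beta_1\beta_2\beta_1\leftrightarrow\beta_2\beta_1\beta_2,\qquad
\beta_1\beta_2\beta_1^{-1}\leftrightarrow\beta_2^{-1}\beta_1\beta_2,\qquad
\beta_1^{-1}\beta_2\beta_1\leftrightarrow\beta_2\beta_1\beta_2^{-1}
\]
and the three obtained by inverting both sides. Together with planar
isotopy, they generate \emph{braid-like isotopy}.
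\end{defi}

\begin{remark}
In any group, each of these six relations follows from the first by
multiplying on the left and on the right, or by inverting. So it can be
derived from the first by inserting and deleting pairs
$\beta_i^{\pm1}\beta_i^{\mp1}$. Hence it is enough to check invariance
under type $II$ and under
$\beta_1\beta_2\beta_1\leftrightarrow\beta_2\beta_1\beta_2$.
\end{remark}

Audoux and Fiedler \cite{AF} sort the circles of a Kauffman state into two
types, $d$ and $h$. They obtain a bracket and a homology which are invariant
under braid-like isotopy and which extend, from closed braids to all
diagrams, the invariants of Hoste and Przytycki \cite{HP} and of Asaeda,
Przytycki and Sikora \cite{APS}. The construction is taken up again in
\cite{Au}. In this note we prove both theorems of \cite{AF}, using none of
its lemmas.

The one global difficulty is to show that the Seifert state has more
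$h$--circles than any other state. In \cite{AF} the diagram is fixed and an
extremal state is modified, by means of six local moves, an auxiliary graph
and an edge count. We modify the diagram instead. A band which joins two
Seifert circles lowers their number by one, and lowers the number of
$h$--circles of any state by at most one. When there is no room for such a
band, the diagram is a closed braid, and there the claim is immediate. The
alternative between a band and a closed braid comes from the braiding
algorithm of Yamada and Vogel \cite{Ya,Vo}, who perform a Reidemeister move
where we perform a surgery. This use of it is, as far as we know, new.

For the homology we shorten the argument with known tools. The differential
is the part of Khovanov's differential which preserves an extra grading.
This observation is due to Roberts \cite{Ro} for the annulus and to Manturov
\cite{Ma} for general ``dotted'' circles; see also \cite[Section 5]{DKM}.
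The last two papers contain general invariance theorems for dotted
gradings, which we do not use. We cancel acyclic complexes in the manner of
Bar-Natan \cite{BN1,BN2}, and the third move comes down to the symmetry of
one small complex. No table of differentials, no case check of
$\partial^2=0$ and no direct sum decomposition is needed.

\section{Main results}

We recall the definitions of \cite{AF}. Let $D$ be an oriented diagram in
the plane, of writhe $w(D)$. A \emph{state} is a choice of the
$A$--smoothing or the $A^{-1}$--smoothing at every crossing \cite{Ka}. A
smoothing which does not respect the orientation puts one \emph{break
point} on each of its two arcs. The \emph{Seifert state} $Sei(D)$ is the
state without break points. The orientation is reversed at each break
point, so every circle of a state carries an even number of them.

\begin{defi}
The \emph{weight} of a circle is half its number of break points. Circles
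of odd weight are \emph{$d$--circles} and circles of even weight are
\emph{$h$--circles}.
\end{defi}

For a state $s$, let $d(s)$ and $h(s)$ count the circles of each type. Let
$c(s)$ be the planar isotopy class of the union of the unoriented
$h$--circles, and let $\sigma(s)$ be the number of $A$--smoothings minus the
number of $A^{-1}$--smoothings. Put $\delta=-A^2-A^{-2}$.

\begin{defi}
In the free $\Z[A^{\pm1}]$--module on the isotopy classes of
configurations of circles in the plane, set
\[
\br{D}=\sum_s A^{\sigma(s)}\delta^{d(s)}c(s),\qquad
V(D)=(-A)^{-3w(D)}\br{D}.
\]
\end{defi}

\begin{theo}[Audoux--Fiedler]\label{Th1}
Braid-like isotopy and reversal of the orientation leave $\br{D}$
unchanged. Moreover:
\begin{enumerate}
\item $V$ obeys the Jones skein relation
\[
A^4V(D_+)-A^{-4}V(D_-)=(A^{-2}-A^2)V(D_0),
\]
and infinitely many initial conditions are needed: there is an infinite
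family of regularly isotopic diagrams of the trivial knot on which the
values of $V$ are linearly independent;
\item on closed braids, $V$ is the invariant of Hoste and Przytycki;
\item $\br{D}-A^{w(D)}Sei(D)$ is a combination of configurations with fewer
circles than $Sei(D)$.
\end{enumerate}
\end{theo}

Let $\chi V(D)$ be obtained from $V(D)$ by replacing each configuration of
$n$ circles by $\chi^n$, where $\chi=-H^2-H^{-2}$.

\begin{theo}[Audoux--Fiedler]\label{Th2}
Each diagram $D$ has a trigraded complex $\C(D)$ of free abelian groups,
with differential of degree $(-1,0,0)$, whose homology groups
$\HH_{i,j,k}(D)$ are invariant under braid-like isotopy and satisfy
\[
\chi V(D)=\sum_{i,j,k}(-1)^i(-A^2)^j(-H^2)^k\operatorname{rank}\HH_{i,j,k}(D).
\]
On closed braids these are the groups of Asaeda, Przytycki and Sikora.
\end{theo}

\begin{remark}
The statement in \cite{AF} has $\chi^k$ in place of $(-H^2)^k$. It has to be
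read as above, in agreement with equation (1) of that paper: a circle
without crossings has $\chi V=\chi$ and homology in degrees $k=\pm1$.
\end{remark}

\section{Proof of theorem \ref{Th1}}

Reversal of the orientation affects none of $\sigma(s)$, $d(s)$, $c(s)$.

In a box, $\beta_i$ has the $A$--smoothing $1$ and the $A^{-1}$--smoothing
$e_i$, which is a cap and a cup with one break point each. For
$\beta_i^{-1}$ the two are exchanged. Let $\{a,b\}=\{e_1,e_2\}$. The
Temperley--Lieb relations respect the types of circles, in the following
sense.
\begin{itemize}
\item[(R1)] The tangle $aa$ is $a$ together with a small circle of weight
$1$, which is a $d$--circle.
\item[(R2)] The tangle $aba$ is isotopic to $a$, with four more break points
on its through strand. These change the type of no circle.
\end{itemize}

\begin{lemma}
The bracket is invariant under braid-like moves.
\end{lemma}

\begin{proof}
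We expand the crossings in the box, as in \cite{Ka}, and use (R1) and (R2).
With $a=e_i$, and then with $a=e_1$ and $b=e_2$,
\begin{align*}
\br{\beta_i^{\pm1}\beta_i^{\mp1}}
 &=\br{1}+(A^2+\delta+A^{-2})\br{a},\\
\br{\beta_1\beta_2\beta_1}
 &=A^3\br{1}+A\br{a}+A\br{b}+A^{-1}\br{ab}+A^{-1}\br{ba}\\
 &\qquad+A^{-1}(A^2+\delta+A^{-2})\br{a}.
\end{align*}
The last term of each formula is zero, and what remains of the second is
symmetric in $a$ and $b$.
\end{proof}

\begin{lemma}\label{braid}
In a state of a closed braid, the $h$--circles are exactly the circles which
are essential in the annulus.
\end{lemma}

\begin{proof}
Draw the braid in the flat annulus $\R\times(\R/\Z)$, with vertical strands
at integer positions. A circle of weight $m$ consists of vertical segments,
$m$ caps and $m$ cups, each cap or cup being a half-turn between adjacent
positions. Travel once around it. Since it closes up, exactly $m$ of the
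$2m$ half-turns move to the right. So if $r$ caps move to the right, then
$r$ cups move to the left. These $2r$ half-turns are the clockwise ones,
and the turning number is
\[
\tfrac12\big((2m-2r)-2r\big)\equiv m \pmod 2 .
\]
By Gauss--Bonnet, a simple closed curve in a flat annulus has turning number
$0$ if it is essential and $\pm1$ if it is contractible.
\end{proof}

Up to normalisation, the invariant of \cite{HP} is the Kauffman state sum in
the annulus in which a contractible circle counts $\delta$ and the number of
essential circles is recorded by a new variable. For a closed braid, $c(s)$
consists of $h(s)$ concentric circles and records just this number. So
Lemma \ref{braid} proves property (2).

The Seifert state contributes $A^{w(D)}Sei(D)$ to the bracket. Property (3)
is therefore a consequence of the following bound.

\begin{prop}\label{seifert}
If $D$ has $p$ Seifert circles, then $h(s)\le p-2$ for every state
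$s\ne Sei(D)$.
\end{prop}

\begin{proof}
The statement does not involve the point at infinity, so we work on the
sphere, by induction on $p$. A \emph{face} is a component of the complement
of the projection of $D$.

\smallskip
\emph{Suppose that some face lies on the same side, left or right, of two
edges which belong to different Seifert circles.} Join these edges by a band
in the face. Surgery along the band respects the orientation. It gives a
diagram $D'$ with the same crossings and $p-1$ Seifert circles, and it turns
$s$ into a state $s'\ne Sei(D')$.

The surgery creates no break point and destroys none. So, from $s$ to $s'$,
two circles of weights $m$ and $n$ are replaced by one of weight $m+n$, or
conversely. Whatever the parities of $m$ and $n$, the number of even weights
changes by exactly one. By induction,
\[
h(s)\le h(s')+1\le (p-3)+1=p-2 .
\]

\emph{Suppose that there is no such face.} This covers the case $p=1$. We
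recall from \cite{Vo} why $D$ is then a closed braid. Draw the Seifert
circles, with a segment in place of each crossing. Let $R$ be a component of
the complement of the circles. The segments cut $R$ into faces. Each segment
in $R$ joins a circle with $R$ on its left to a circle with $R$ on its
right, and by hypothesis a face touches at most one circle of each kind.
Two faces adjacent along a segment thus touch the same two circles. As $R$
is connected, it has at most one boundary circle of each kind. So $R$ is a
disc without segments, or an annulus whose boundary circles run in the same
direction and whose segments go from one to the other. The sphere is then a
chain of $p-1$ such annuli between two discs. Straightening the segments,
one annulus after another, presents $D$ as a closed braid on $p$ strands.

Now choose a crossing which $s$ smooths into a cap and a cup. The horizontal
line passing between them meets $s$ in $p-2$ points. By Lemma \ref{braid},
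every $h$--circle meets this line. Hence $h(s)\le p-2$.
\end{proof}

It remains to prove property (1). Eliminating $\br{e_i}$ from
$\br{\beta_i^{\pm1}}=A^{\pm1}\br{1}+A^{\mp1}\br{e_i}$ gives
\[
A\br{D_+}-A^{-1}\br{D_-}=(A^2-A^{-2})\br{D_0}.
\]
Since $w(D_\pm)=w(D_0)\pm1$, this is the skein relation.

Finally, let $U_n$ be a round circle with $n$ positive curls on its left and
$n$ negative curls on its right. The Whitney trick cancels such curls in
pairs, so the $U_n$ are regularly isotopic diagrams of the trivial knot.
But $U_n$ has $2n+1$ Seifert circles. By property (3), $V(U_n)$ involves a
configuration which occurs in no earlier $V(U_m)$, so the $V(U_n)$ are
linearly independent. In particular the $U_n$ are pairwise not braid-like
isotopic, and the skein relation cannot reduce them to finitely many
diagrams. \qed

\section{Proof of theorem \ref{Th2}}

\subsection{Definition of the homology}

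Following Viro \cite{Vi}, an \emph{enhanced state} is a state with a label
$+1$ or $-1$ on each circle. Let $\tau_d$ and $\tau_h$ be the sums of the
labels on the $d$--circles and on the $h$--circles. The group $\C(D)$ is
free on the enhanced states, with the gradings
\[
i=\frac{\sigma-w}{2},\qquad j=\frac{\sigma-3w}{2}+\tau_d,\qquad k=\tau_h .
\]

Changing an $A$--smoothing at a crossing $v$ into an $A^{-1}$--smoothing
merges two circles or splits one. Khovanov's map $F_v$ keeps the labels of
the other circles, and sums over all ways of labelling the new circles which
raise $\tau_d+\tau_h$ by one:
\begin{equation}\label{frob}
\begin{array}{lll}
\text{merge:} & (-,\varepsilon)\mapsto\varepsilon, & (+,+)\mapsto0,\\[2pt]
\text{split:} & +\mapsto(+,+), & -\mapsto(-,+)+(+,-).
\end{array}
\end{equation}
These are the product and coproduct of the commutative Frobenius algebra
$\Z[X]/(X^2)$, with $-$ for $1$ and $+$ for $X$. They define a TQFT, so
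$F_uF_v=F_vF_u$ for distinct crossings $u$ and $v$ \cite{Kh}. Let $f_v$ be
the part of $F_v$ which preserves $k$.

\begin{lemma}
The maps $f_v$ have degree $(-1,0,0)$ and commute with each other.
\end{lemma}

\begin{proof}
The map $f_v$ lowers $\sigma$ by two and raises $\tau_d$ by one, which gives
its degree. A change of smoothing changes the total weight by one. So among
the three circles involved, three or one are $d$--circles. In the first case
$F_v$ preserves $k$. In the second it changes $\tau_d$ by $\pm1$, and hence
$k$ by $0$ or $2$. Thus no $F_v$ lowers $k$, and $f_uf_v$ is the part of
$F_uF_v=F_vF_u$ which preserves $k$.
\end{proof}

\begin{defi}
Order the crossings. For an enhanced state $S$, put
$\partial S=\sum_v(-1)^{t(S,v)}f_v(S)$. Here $v$ runs over the
$A$--smoothed crossings of $S$, and $t(S,v)$ is the number of
$A^{-1}$--smoothed crossings which come after $v$.
\end{defi}

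The signs make the maps anticommute, so $\partial^2=0$. Exchanging two
consecutive crossings in the order gives an isomorphic complex: multiply by
$-1$ the states in which both are $A^{-1}$--smoothed.

In other words, $f_v$ sums over all labellings of the new circles which
preserve $j$ and $k$. This is the rule in \cite{AF}. It is also the rule in
\cite[Sections 3 and 4]{APS}, with the same signs, if contractible and
essential circles take the place of $d$--circles and $h$--circles. By Lemma
\ref{braid}, the complex of a closed braid is therefore that of \cite{APS},
whose gradings are $2i+w$, $2j+3w$ and $k$ times the core of the annulus.

The sum of $(-1)^i(-A^2)^j(-H^2)^k$ over the labellings of a state $s$ is
$(-A)^{-3w}A^{\sigma(s)}\delta^{d(s)}\chi^{h(s)}$. Summing over $s$ and
passing to homology gives the formula for $\chi V(D)$.

\subsection{Invariance under the braid-like move of type $II$}

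Fix the diagram outside a box, and put the crossings of the box last in the
order. For a word $u$ in $e_1$ and $e_2$, let $[u]$ be the complex obtained
by placing $u$, with its break points, in the box. Its differential comes
from the outer crossings. The crossings of the box give chain maps between
these complexes, all written $f$, and $\C(D)$ is the total complex of the
resulting cube. In the displays below only the maps of the cube are shown,
and the grading shifts are understood. The total complex of an isomorphism
is acyclic, and we may divide by an acyclic subcomplex, or pass to a
subcomplex with acyclic quotient, without changing the homology. All our
subcomplexes will be trigraded.

By (R1), $[aa]=[aa]_-\oplus[aa]_+$ is the sum of two copies of $[a]$,
according to the label of the small circle. By (R2), $[aba]=[a]$.

\begin{lemma}\label{cancel}
With these identifications:
\begin{enumerate}
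\item[(i)] for either map $f\colon[a]\to[aa]$, the component in $[aa]_+$ is
the identity;
\item[(ii)] either map $f\colon[aa]\to[a]$, and the map
$f\colon[aa]\to[aba]$, is the identity on $[aa]_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (i) split off the small circle, and those in (ii) merge it with
another circle. So the claims hold for $F_v$, by \eqref{frob}. These identity
components preserve $k$, since the small circle is a $d$--circle and the
other circles keep their types. So they belong to $f_v$.
\end{proof}

With $a=e_i$, the cube of $\beta_i^{\pm1}\beta_i^{\mp1}$ is
\[
[a]\lra[aa]\oplus[1]\lra[a].
\]
By (ii), its subcomplex $[aa]_-\to[a]$ is acyclic. The quotient
$[a]\to[aa]_+\oplus[1]$ contains $[1]$ as a subcomplex, and the further
quotient $[a]\to[aa]_+$ is acyclic by (i). So the homology is that of $[1]$.
The gradings agree, because the two crossings contribute $0$ to $w$ and, in
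the term $[1]$, contribute $0$ to $\sigma$.

\subsection{Invariance under braid-like moves of type $III$}

Let $(a,b)=(e_1,e_2)$ for $\beta_1\beta_2\beta_1$ and $(a,b)=(e_2,e_1)$ for
$\beta_2\beta_1\beta_2$. In both cases, with the crossings ordered as in the
word, the cube is
\[
[1]\lra[a]\oplus[b]\oplus[a]\lra[ab]\oplus[aa]\oplus[ba]\lra[aba].
\]
By (ii), its subcomplex $[aa]_-\to[aba]$ is acyclic. By (i), the quotient is
\begin{gather*}
[1]\lra[a]\oplus[b]\oplus[a]\lra[ab]\oplus[aa]_+\oplus[ba],\\
z\mapsto(fz,fz,fz),\qquad (x,y,x')\mapsto(fx-fy,\ x-x',\ fy-fx').
\end{gather*}
Take the subcomplex on which $x=x'$ and the component in $[aa]_+$ is zero.
The quotient by it is identified, through $x-x'$, with the identity
$[a]\to[aa]_+$, which is acyclic. So the homology is that of this
subcomplex:
\begin{gather*}
[1]\lra[a]\oplus[b]\lra[ab]\oplus[ba],\\
z\mapsto(fz,fz),\qquad (x,y)\mapsto(fx-fy,\ fy-fx).
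\end{gather*}
Here each $f$ inserts one letter into a word, and is determined by its
source and target. A word of length $\ell$ contributes $3-2\ell$ to
$\sigma$, and the box contributes $3$ to $w$. Exchanging $a$ and $b$
therefore gives the same complex, with the same signs and gradings. Thus
$\beta_1\beta_2\beta_1$ and $\beta_2\beta_1\beta_2$ have isomorphic
homology, and Theorem \ref{Th2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{APS} M.~M. Asaeda, J.~H. Przytycki, A.~S. Sikora,
\emph{Categorification of the Kauffman bracket skein module of $I$-bundles
over surfaces}, Algebr. Geom. Topol. 4 (2004) 1177--1210.

\bibitem{Au} B. Audoux, \emph{G\'en\'eralisation de l'homologie
d'Heegaard-Floer aux entrelacs singuliers \& Raffinement de l'homologie de
Khovanov aux entrelacs restreints}, PhD thesis, Toulouse (2007),
arXiv:0803.4478.

\bibitem{AF} B. Audoux, T. Fiedler, \emph{A Jones polynomial for braid-like
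isotopies of oriented links and its categorification}, Algebr. Geom. Topol.
5 (2005) 1535--1553.

\bibitem{BN1} D. Bar-Natan, \emph{On Khovanov's categorification of the
Jones polynomial}, Algebr. Geom. Topol. 2 (2002) 337--370.

\bibitem{BN2} D. Bar-Natan, \emph{Fast Khovanov homology computations},
J. Knot Theory Ramifications 16 (2007) 243--255.

\bibitem{DKM} H.~A. Dye, L.~H. Kauffman, V.~O. Manturov, \emph{On two
categorifications of the arrow polynomial for virtual knots},
arXiv:0906.3408.

\bibitem{HP} J. Hoste, J.~H. Przytycki, \emph{An invariant of dichromatic
links}, Proc. Amer. Math. Soc. 105 (1989) 1003--1007.

\bibitem{Ka} L.~H. Kauffman, \emph{State models and the Jones polynomial},
Topology 26 (1987) 395--407.

\bibitem{Kh} M. Khovanov, \emph{A categorification of the Jones polynomial},
Duke Math. J. 101 (2000) 359--426.

\bibitem{Ma} V.~O. Manturov, \emph{Additional gradings in Khovanov
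homology}, arXiv:0710.3741.

\bibitem{Ro} L.~P. Roberts, \emph{On knot Floer homology in double branched
covers}, Geom. Topol. 17 (2013) 413--467.

\bibitem{Vi} O. Viro, \emph{Remarks on definition of Khovanov homology},
arXiv:math/0202199.

\bibitem{Vo} P. Vogel, \emph{Representation of links by braids: a new
algorithm}, Comment. Math. Helv. 65 (1990) 104--113.

\bibitem{Ya} S. Yamada, \emph{The minimal number of Seifert circles equals
the braid index of a link}, Invent. Math. 89 (1987) 347--356.

\end{thebibliography}

\end{document}
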